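# Carlson's multi-variable theorem is equivalent to ACA₀⁺, and ACA₀⁺ proves Gowers' theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that Carlson's theorem for words in arbitrarily many variables, the infinitary Graham–Rothschild theorem, is equivalent to $\mathsf{ACA}_0^+$ over $\mathsf{RCA}_0$. So is the form of Gowers' $\mathrm{FIN}_k$ theorem that treats all levels simultaneously. In particular, $\mathsf{ACA}_0^+$ proves Gowers' theorem, uniformly in $k$. The proof extends the dynamical method of Bompard, Liu and Patey and uses no ultrafilters.

## 1. Introduction

The system $\mathsf{ACA}_0^+$ is $\mathsf{RCA}_0$ together with the statement that every set has an $\omega$-jump.

### The statements

Let $L$ be a finite, possibly empty, alphabet. Let $W(L,m)$ be the set of words over $L\cup\{v_1,\dots,v_m\}$ in which all $m$ variables occur, with first occurrences in increasing order. If $w\in W(L,n)$ and $u$ has length $n$, then $w(u)$ is obtained by replacing each $v_i$ with the $i$th letter of $u$. The following is Carlson's multi-variable theorem [3, 4].

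> $\mathsf{CT}_\omega(L)$. Given finite colourings $c_m$ of $W(L,m)$ for all $m$, there are $w_n\in W(L,n)$, $n\ge1$, such that each $c_m$ is constant on the words
> $$w_{n_1}(u_1)\cdots w_{n_r}(u_r)\in W(L,m)$$
> with $m\le n_1<\dots<n_r$ and $u_i\in\bigcup_{j\le m}W(L,j)$ of length $n_i$.

Let $\mathrm{FIN}_k$ be the set of finitely supported functions $\mathbb N\to\mathbb N$ with maximum $k$. Write $s<t$ if the support of $s$ precedes that of $t$, and put $(Ts)(i)=\max(s(i)-1,0)$. We consider Gowers' theorem [7] and its simultaneous form.

> $\mathsf G$. For every $k\ge1$ and every finite colouring of $\mathrm{FIN}_k$, there are $b_1<b_2<\cdots$ in $\mathrm{FIN}_k$ such that all sums $T^{j_1}b_{n_1}+\dots+T^{j_r}b_{n_r}\in\mathrm{FIN}_k$ with $n_1<\dots<n_r$ have the same colour.
>
> $\mathsf G_\omega$. Given finite colourings $c_k$ of $\mathrm{FIN}_k$ for all $k\ge1$, there are $b_1<b_2<\cdots$ with $b_n\in\mathrm{FIN}_n$ such that each $c_k$ is constant on the sums $T^{j_1}b_{n_1}+\dots+T^{j_r}b_{n_r}\in\mathrm{FIN}_k$ with $k\le n_1<\dots<n_r$.

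### Previous results

The case $k=1$ of $\mathsf G$ is Hindman's theorem. Blass, Hirst and Simpson [1] placed it between $\mathsf{ACA}_0$ and $\mathsf{ACA}_0^+$. Montalbán and Shore [12] proved conservation theorems covering its ultrafilter proof. Liu and Patey [11] showed that each of its arithmetical instances has a solution that does not compute $\emptyset^{(\omega)}$.

Kreuzer [9] proved that $\mathsf{ACA}_0\nvdash\mathsf G$. He left the upper bound open, pointing to the special ultrafilters used in the known proofs. The preprint [15] presents an ultrafilter-free argument, of which I know no axiomatic analysis.

The strength of the dual Ramsey theorem and its relatives is a long-standing topic [6]. Bompard, Liu and Patey [2] proved in $\mathsf{ACA}_0^+$ the case of Carlson's theorem in which only words *without* variables are coloured. They left the one-variable case open, and considered neither the multi-variable theorem nor Gowers' theorem. In July 2026, Le Houérou and Patey [10] recorded that no combinatorial proof was known beyond the variable-free case. Even for its consequence $\mathsf{OVW}^1$, the one-dimensional Ordered Variable Word theorem, the best upper bound was $\Pi^1_1\text{-}\mathsf{CA}_0$, due to Liu (see [10, §7]).

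### New results

**Theorem A.** For each finite alphabet $L$, the following are equivalent over $\mathsf{RCA}_0$:

1. $\mathsf{ACA}_0^+$;
2. $\mathsf{CT}_\omega(L)$;
3. $\mathsf{CT}_\omega(L')$ for all finite $L'$;
4. $\mathsf G_\omega$.

Moreover, $\mathsf{CT}_\omega(L)$ and $\mathsf G_\omega$ have computable two-colour instances all of whose solutions compute $\emptyset^{(\omega)}$.

**Theorem B.** $\mathsf{ACA}_0^+$ proves $\mathsf G$. It also proves Carlson's theorem for colourings of located variable words, and $\mathsf{OVW}^d$ for each fixed $d\ge1$.

Theorem B gives upper bounds only. I do not determine the exact strength of $\mathsf G$ itself. Any better upper bound for it would also improve the bound of [1] for Hindman's theorem.

### Method

From [2] we take the idea of treating colourings of located words as points of a compact system. There, a finite partition theorem turns "minimal and proximal" into simultaneous recurrence under all substitutions. We also use Day's construction of minimal subsystems [5] and an elimination of colours in the spirit of Towsner [14].

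There are two new ingredients. Proposition 3 is an Auslander–Ellis theorem whose output is minimal for two actions at once. Lemma 4 makes solutions at different levels agree. Together they let us solve all levels in parallel, rather than spend an $\omega$-jump on each.

## 2. Families and moves

### Located words

Let $F$ be the set of finitely supported functions $\mathbb N\to\mathbb N$, with $0$ regarded as a blank. The *rank* of $s\in F$ is its maximum. Let $F_N$ consist of the words of rank at most $N$ supported in $[0,N)$.

A word of rank $m$ is *rigid* if $1,\dots,m$ all occur in it, with first occurrences in increasing order. Let $V_m$ be the set of rigid words of rank $m$, and let $V_{\le n}=\bigcup_{m\le n}V_m$. A sum of rigid words with disjoint supports is rigid.

Let $R(n,m)$ be the set of surjections $u:\{0,\dots,n\}\to\{0,\dots,m\}$ with
$$\min u^{-1}(0)<\dots<\min u^{-1}(m).$$
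These maps fix $0$ and are closed under composition. They act on words by $us=u\circ s$ and preserve rigidity. Let $\varepsilon_m\in R(n,m)$ fix the symbols $\le m$ and send the others to $0$.

The only partition theorem we assume is the finite Graham–Rothschild theorem [8], which is provable in $\mathsf{RCA}_0$ by Shelah's argument [13]. Applying it for each $m\le N$ in turn gives the following form.

> **(GR)** For all $N,r$ there is $M\ge N$ such that, for every $r$-colouring $\chi$ of $\bigcup_{m\le N}R(M,m)$, there is $v\in R(M,N)$ for which $\chi(uv)$, $u\in R(N,m)$, depends only on $m$.

The usual product argument gives the version for pairs: there are $v,v'$ such that $\chi(uv,u'v')$ depends only on the ranks of $u$ and $u'$.

### Moves

Let $X=(2^{\mathbb N})^F$, a Cantor space, with the action $(t\cdot f)(s)=f(s+t)$. Write $f=_Ng$ if $f(s)$ and $g(s)$ have the same first $N$ bits for all $s\in F_N$. We repeatedly use the following fact:
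$$M\ge N,\quad t\in F_M,\quad \operatorname{supp}t\subseteq[N,\infty),\quad f=_Mg\quad\Longrightarrow\quad t\cdot f=_Nt\cdot g.\tag{1}$$

A *family* is a collection $a=(a_i)_{i\in I}$ of points of $X$, where $I\subseteq\mathbb N$ and each member has a *label* $(m_i,n_i)\in\mathbb N^2$. The index set and labels form its *shape*. Families of a given shape form a compact space. We write $(a,b)$ for a disjoint union.

Member $i$ is *$N$-active* if $i,m_i,n_i\le N$. Write $a=_Nb$ if $a_i=_Nb_i$ for all $N$-active $i$. The finitely many classes of this relation are the *$N$-patterns*.

An *$N$-word* is a pair $(w,w')$ of elements of $V_{\le N}$ with disjoint supports contained in $[N,\infty)$. It *carries* $a$ to a family $b$ of the same shape if
$$(uw+u'w')\cdot a_i=_Nb_i$$
for all $N$-active $i$, all $u\in R(N,m_i)$ and all $u'\in R(N,n_i)$.

Write $a\to_Nb$ if some $N$-word carries $a$ to $b$. Write $a\to b$, and call this a *move*, if $a\to_Nb$ for all $N$. This relation is arithmetical. The move is *full* if for every $N$ it has a witness with $w\in V_N$.

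A family is *plain* if all its labels have the form $(m,m)$. We then call $m$ the *level* of the member. We use three relabellings.

- For any $b$, obtain $b^\circ$ by replacing each label $(m,n)$ with $(n,n)$.
- For plain $a$, obtain $a^\sharp$ by deleting the members of level $0$ and replacing each remaining label $(m,m)$ with $(m,m-1)$.
- For plain $a$, put $a^\downarrow=(a^\sharp)^\circ$. This deletes level $0$ and lowers every other level by one.

**Lemma 1** ($\mathsf{ACA}_0$).

1. The relation $\to$ is reflexive and transitive, and each *orbit* $\{b:a\to b\}$ is closed. A move holds if and only if it holds on all finite subfamilies. It is unaffected by reindexing or repeating members. Equal members with equal labels have equal images, and members labelled $(0,0)$ are fixed.
2. **Extension.** If $a\to b$ and $c$ is any family, then $(a,c)\to(b,d)$ for some $d$.
3. Every family admits a full move. A composite of moves is full if one of them is full.
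4. **(R1)** If $a\to b$ and these families are plain, then $(a^\sharp,a)\to(b^\sharp,b)$.
5. **(R2)** If $a,b$ have the same shape and $a^\circ\to b^\circ$, then $a\to b$.

*Proof.* There are two basic operations on witnesses.

*Reduction.* If an $M$-word $(w,w')$ carries $a$ to $b$ and $v,v'\in R(M,N)$, then the $N$-word $(vw,v'w')$ also does.

*Composition.* Suppose $a\to b$ and the $N$-word $(w,w')$ carries $b$ to $c$. Choose $M\ge N$ beyond its supports, and an $M$-word $(t,t')$ carrying $a$ to $b$. By (1), the $N$-word $(w+\varepsilon_Nt,\ w'+\varepsilon_Nt')$ carries $a$ to $c$. Thus
$$a\to b\to_Nc\quad\Longrightarrow\quad a\to_Nc.\tag{2}$$

For part 1, the pair $(0,0)$ gives reflexivity and (2) gives transitivity. The set $\{b:a\to_Nb\}$ is clopen. By reduction only large $N$ matter, and the remaining assertions follow from the definition.

For part 2, fix $N$ and take an $M$-word $(w,w')$ carrying $a$ to $b$, with $M$ large. Colour $(u,u')\in R(M,m)\times R(M,n)$ by the $=_N$-classes of $(uw+u'w')\cdot c_i$, for the $N$-active members of $c$ labelled $(m,n)$. The number of colours is bounded in terms of $N$. The pair version of (GR), followed by reduction, gives $d$ with $(a,c)\to_N(b,d)$. The sets of such $d$ are nonempty, closed and decreasing in $N$, so they have a common point.

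For part 3, run the same argument with $a$ empty and $w\in V_M$. Both reduction and composition preserve fullness.

For (R1), replace a witness $(w,w')$ by $(w+w',0)$. For (R2), replace it by $(0,w+w')$. ∎

Call $a$ *minimal* if $a\to b$ implies $b\to a$.

**Lemma 2** ($\mathsf{ACA}_0$).

1. Subfamilies of a minimal family, and families in its orbit, are minimal. A family is minimal if all its finite subfamilies are.
2. Minimality is equivalent to an arithmetical property.
3. **Lifting.** If $c$ is minimal and $b$ is any family, then there is $b'$ such that $(c,b)\to(c,b')$ and $(c,b')$ is minimal.

*Proof.* Part 1 follows from parts 1 and 2 of Lemma 1.

For an $N$-pattern $\pi$, let $Z(N,\pi)$ be the set of families that no $N$-word carries to $\pi$. It is closed, and it is invariant under moves by (2). A family $a$ is minimal exactly when, for every $N$, its orbit misses $Z(N,\pi)$, where $\pi$ is the $N$-pattern of $a$. Emptiness of a coded closed subset of Cantor space is arithmetical. This proves part 2.

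For part 3, we first find a minimal family in the orbit $C_0$ of $(c,b)$, following [5]. Enumerate the sets $Z(N,\pi)$ as $Z_0,Z_1,\dots$. Put $C_{j+1}=C_j\cap Z_j$ if this is nonempty, and $C_{j+1}=C_j$ otherwise. Take $p\in\bigcap_jC_j$.

Suppose $p\to q$ but $q\not\to_Np$. Let $Z_j=Z(N,\pi)$, where $\pi$ is the $N$-pattern of $p$. Then $q\in C_j\cap Z_j$, so $p\in Z_j$, contradicting reflexivity. Hence $p=(c_1,b_1)$ is minimal. Since $c$ is minimal, $c_1\to c$. Extend this to $(c_1,b_1)\to(c,b')$. ∎

### Fresh substitutions

For $j\ge1$, call $u\in R(j,m)$ *fresh* if $j$ is the only preimage of $m$. The following observation explains the labels $(m,m-1)$.

> **(F)** Suppose an $N$-word $(w,w')$ carries $a$ to $b$, and $1\le j\le N$. Put $t=\varepsilon_jw+\varepsilon_{j-1}w'\in V_{\le j}$, and let $u\in R(j,m)$. Then $(ut)\cdot a_i=_Nb_i$ for the $N$-active members labelled $(m,m-1)$ if $u$ is fresh, and for those labelled $(m,m)$ otherwise. If $w\in V_N$, then $t\in V_j$.

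Indeed, $u\varepsilon_j$ has rank $m$, while $u\varepsilon_{j-1}$ has rank $m-1$ if $u$ is fresh and rank $m$ otherwise.

### How ω-jumps are used

We make three infinite recursive constructions, in Proposition 3, Lemma 6 and Proposition 7. In each, the properties required of successive objects are arithmetical. The existence of the next object is proved in $\mathsf{ACA}_0$ with full induction.

Such a recursion is available in $\mathsf{ACA}_0^+$. The $\omega$-jump of the parameters yields a countable coded $\omega$-model $\mathcal M$ of $\mathsf{ACA}_0$ containing them. Any formula relativized to $\mathcal M$ is arithmetical in its code, so $\mathcal M$ satisfies full induction. At each step we choose the suitable object of least index in $\mathcal M$. The resulting sequence exists by arithmetical comprehension.

Everything else in Sections 3–5 takes place in $\mathsf{ACA}_0$.

## 3. An Auslander–Ellis theorem for two actions

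Families $a,b$ of the same shape are *proximal* if $(a,b)\to(g,g)$ for some $g$.

**Proposition 3** ($\mathsf{ACA}_0^+$). Suppose $a^\circ=c$, $(c,a)\to(c,b_0)$, and $(c,b_0)$ is minimal. Then there is $b$ such that

- $(c,b_0)\to(c,b)$;
- $(c,b^\circ)$ is minimal;
- $a$ and $b$ are proximal.

*Proof.* Let $B_N$ be the closed set of those $b$ for which no single $N$-word carries both $a$ and $b$ to the same $N$-pattern. By reduction and compactness, any $b\notin\bigcup_NB_N$ is proximal to $a$.

A *condition* is a pair $(d,e)$ such that $d$ contains $c$ as a subfamily, both $d^\circ$ and $(d,e)$ are minimal, and $(d,a)\to(d,e)$. For example, $(c,b_0)$ is a condition. Associate with a condition the nonempty closed set
$$Y(d,e)=\{b:(d,e)\to(d,b)\}.$$
A condition $(d',e')$ *refines* $(d,e)$ if $d'$ contains $d$ and $e'\in Y(d,e)$. In that case $Y(d',e')\subseteq Y(d,e)$.

Since $a^\circ=c$ is a subfamily of $d^\circ$, (R2) gives
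$$(d^\circ,b^\circ)\to(d^\circ,(b')^\circ)\quad\Longrightarrow\quad(d,a,b)\to(d,a,b').\tag{3}$$
Passing from $b$ to such a $b'$ preserves membership in $Y(d,e)$. By composition of witnesses, it also preserves membership in $B_N$.

*Claim.* For every $N$, each condition has a refinement whose set $Y$ misses $B_N$.

Suppose $b\in Y(d,e)\cap B_N$. By lifting over $d^\circ$ and (3), we may assume that $(d^\circ,b^\circ)$ is minimal. Put $d'=(d,b)$. This family is minimal because it lies in the orbit of $(d,e)$. There are moves
$$(d,b,a)\to(d,b_1,e)\to(d,b,e_1)\to(d,b,e')$$
whose last term is minimal. The first extends $(d,a)\to(d,e)$. The second uses minimality of $(d,b)$ and extension. The third is lifting. Thus $(d',e')$ is a condition refining $(d,e)$.

If $g\in Y(d',e')$, then $(a,b)\to(g,b)$. Since $b\in B_N$, we have $g\ne_Nb$. So $Y(d',e')$ meets strictly fewer $N$-patterns than $Y(d,e)$. This can happen only finitely often, which proves the claim.

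Starting from $(c,b_0)$, recursively choose successive refinements $(d_N,e_N)$ with $Y(d_N,e_N)\cap B_N=\emptyset$. Let $d_\infty=\bigcup_Nd_N$. By Lemma 2, $d_\infty^\circ$ is minimal.

Choose $b\in\bigcap_NY(d_N,e_N)$. By lifting over $d_\infty^\circ$ and (3), we may assume that $(d_\infty^\circ,b^\circ)$ is minimal, while $b$ remains in this intersection. This $b$ has all three properties. ∎

## 4. Making the levels agree

**Lemma 4** (Straightening, $\mathsf{ACA}_0$). If $a$ is plain and $(a^\sharp,a)\to(b,a)$, then
$$(a,b^\circ)\to(y,y^\downarrow)$$
for some $y$ of the same shape as $a$.

*Proof.* Fix $N$. By compactness, it suffices to find $y$ and a single $N$-word carrying $a$ to $y$ and $b^\circ$ to $y^\downarrow$. Only members $a_i$ with $i\le N$ and level at most $N+1$ matter, so consider only these. Let $M$ be given by (GR) for dimension $N+1$ and enough colours to record $N+1$ classes of $=_N$.

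Using (F), successively choose $t_1<\dots<t_M$ and $N_j\ge M$ with the following properties. The word $t_j\in V_{\le j}$ is supported in $[N_j,\infty)$. The sum $t_{<j}=t_1+\dots+t_{j-1}$ belongs to $F_{N_j}$. For $a_i$ of level $m$ and $u\in R(j,m)$,
$$(ut_j)\cdot a_i=_{N_j}\begin{cases}b_i&\text{if $u$ is fresh},\\ a_i&\text{otherwise.}\end{cases}$$

Put $t=t_1+\dots+t_M$. Let $a_i$ have level $m$, and let $u\in R(M,m)$. Removing summands from the right and using (1), we obtain, for $1\le j\le M$,
$$\begin{aligned}(ut)\cdot a_i&=_N(ut_{<j})\cdot a_i&&\text{if }\min u^{-1}(m)<j,\\ (ut)\cdot a_i&=_N(ut_{<j})\cdot b_i&&\text{if }\min u^{-1}(m)=j.\end{aligned}\tag{4}$$

Colour $u\in R(M,m)$ by the $=_N$-classes of $(ut)\cdot a_i$, for $a_i$ of level $m$. By (GR), there are $v\in R(M,N+1)$ and points $y_i$ such that
$$(uvt)\cdot a_i=_Ny_i$$
whenever $a_i$ has level $m$ and $u\in R(N+1,m)$.

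Let $j=\min v^{-1}(N+1)$ and $w=vt_{<j}\in V_{\le N}$. Given $u\in R(N,m)$, extend it to $u^0\in R(N+1,m)$ and $u^+\in R(N+1,m+1)$ by sending $N+1$ to $0$ and to $m+1$, respectively. Then
$$u^0vt_{<j}=uw=u^+vt_{<j}.$$
The map $u^0v$ attains $m$ before $j$, and $u^+v$ first attains $m+1$ at $j$. So (4) gives
$$\begin{aligned}(uw)\cdot a_i&=_Ny_i&&\text{if $a_i$ has level }m,\\ (uw)\cdot b_i&=_Ny_i&&\text{if $a_i$ has level }m+1.\end{aligned}$$
The $N$-word $(w,0)$ is therefore as required. ∎

**Lemma 5** ($\mathsf{ACA}_0$). If $a$ is plain and minimal, then $(a^\sharp,a)$ is minimal.

*Proof.* By lifting, $(a^\sharp,a)\to(b,a)$ with $(b,a)$ minimal. Lemma 4 gives $(a,b^\circ)\to(y,y^\downarrow)$, so $(b,a)\to(y^\sharp,y)$ by (R2). Minimality of $a$ gives $y\to a$, so $(y^\sharp,y)\to(a^\sharp,a)$ by (R1). Thus $(a^\sharp,a)$ lies in the orbit of a minimal family. ∎

From now on, regard a finite or infinite sequence $z=(z_0,z_1,\dots)$ in $X$ as a plain family with $z_m$ at level $m$. Let $z^+$ be the family in which $z_m$ has label $(m+1,m)$. Then $(z^+)^\circ=z$. If $z$ is infinite, $z^+$ and $z^\sharp$ have the same shape: at label $(m,m-1)$ they contain $z_{m-1}$ and $z_m$, respectively.

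**Lemma 6** ($\mathsf{ACA}_0^+$). For every $x\in X$ there is a minimal infinite sequence $z$ with $z_0=x$ and $(z^+,z)\to(z^\sharp,z)$.

*Proof.* We recursively construct minimal sequences $z=(z_0,\dots,z_k)$ satisfying
$$((z_0,\dots,z_{k-1})^+,z)\to(z^\sharp,z).$$
This suffices, since moves and minimality are determined by finite subfamilies. The case $k=0$ is trivial, because level $0$ is fixed.

Given such a $z$, extension provides a point $f_0$, which we place at level $k+1$, such that
$$(z^+,z)\to((z,f_0)^\sharp,z).$$
By lifting and (R1), we may assume that $(z,f_0)$ is minimal. We can take $z_{k+1}=f_0$ once we show that
$$(z^+,z,f_0)\to((z,f_0)^\sharp,z,f_0).\tag{5}$$

Fix $N$, and let $r$ be the number of $=_N$-classes in $X$. Applying extension $r$ times gives points $f_1,\dots,f_r$ at level $k+1$ with
$$(z^+,z,f_0,\dots,f_{r-1})\to((z,f_0)^\sharp,z,f_1,\dots,f_r).\tag{6}$$
Choose $i<j\le r$ with $f_i=_Nf_j$, and put $p=j-i$. Taking subfamilies of (6) and composing gives
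$$(z,f_0)\to(z,f_{p-1}),\qquad(z,f_0,f_p)\to(z,f_i,f_j).$$
By (R2), (6) and (R1), in that order,
$$(z^+,z,f_0)\to(z^+,z,f_{p-1})\to((z,f_0)^\sharp,z,f_p)\to((z,f_i)^\sharp,z,f_j).$$

Since $N$ was arbitrary and orbits are compact, there is $g$ with
$$(z^+,z,f_0)\to((z,g)^\sharp,z,g).$$
In particular $(z,f_0)\to(z,g)$. Minimality gives $(z,g)\to(z,f_0)$, and (R1) now yields (5). ∎

## 5. The main construction

For an infinite sequence $y$, let $\mathbf y=(y,y^\downarrow,y^{\downarrow\downarrow},\dots)$. This plain family contains $y_l$ at every level $m\le l$.

**Proposition 7** ($\mathsf{ACA}_0^+$). For every $x\in X$ there is a sequence $y$ with $y_0=x$ and a full move
$$(y^+,\mathbf y^\sharp,\mathbf y)\to(y^\sharp,\mathbf y^\sharp,\mathbf y).\tag{7}$$

*Proof.* **Step 1: proximality.** Take $z$ from Lemma 6. By Lemma 5, $(z^\sharp,z)$ is minimal. Apply Proposition 3 with $c=z$, $a=z^+$ and $b_0=z^\sharp$. We obtain $b$ proximal to $z^+$ such that $(z^\sharp,z)\to(b,z)$ and $(z,b^\circ)$ is minimal.

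Let $J$ be the orbit of $(z,b^\circ)$. By Lemma 4, it contains a family of the form $(y,y^\downarrow)$.

For *every* $y$ with $(y,y^\downarrow)\in J$, we have $y_0=x$ and $(y,y^\downarrow)\to(z,b^\circ)$. By (R2), $(y^+,y^\sharp)\to(z^+,b)$. Hence $y^+$ and $y^\sharp$ are proximal.

**Step 2: minimality of $\mathbf y$.** Write $A_k(y)=(y,y^\downarrow,\dots,y^{\downarrow k})$. We claim that if $A=A_k(y)$ is minimal, then there is $y'$ such that $A\to A_k(y')$ and $A_{k+1}(y')$ is minimal.

By lifting, choose a minimal $(A,q)$ with $(A,y^{\downarrow(k+1)})\to(A,q)$. Let $B$ have the shape of $A^\sharp$ and satisfy
$$B^\circ=(y^\downarrow,\dots,y^{\downarrow k},q).$$
Repeating members gives $(A^\downarrow,A)\to(B^\circ,A)$, so $(A^\sharp,A)\to(B,A)$ by (R2). Lemma 4 gives
$$(A,B^\circ)\to(D,D^\downarrow),\qquad D=(D_0,\dots,D_k).$$
For $1\le j\le k$, the family $y^{\downarrow j}$ occurs in both $A$ and $B^\circ$ with the same labels. Its two images agree, so $D_j=D_{j-1}^\downarrow$. Put $y'=D_0$. Then $(A,q)\to A_{k+1}(y')$, which proves the claim.

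Starting from Step 1, recursively choose sequences $y^{(k)}$, $k\ge1$, such that
$$A_1(y^{(1)})\in J,\qquad A_k(y^{(k)})\text{ is minimal},\qquad A_k(y^{(k)})\to A_k(y^{(k+1)}).$$
Let $y$ be a cluster point of these sequences. Orbits are closed, so $A_k(y^{(k)})\to A_k(y)$ for every $k$. Therefore $\mathbf y$ is minimal and $(y,y^\downarrow)\in J$.

**Step 3: returning.** By Step 1, there is a move of $(y^+,y^\sharp)$ that makes its two parts equal. Since $y^\sharp$ is a subfamily of $\mathbf y^\sharp$, we can extend it to a move of $(y^+,\mathbf y^\sharp,\mathbf y)$. Follow this by any full move.

By Lemma 5, $(\mathbf y^\sharp,\mathbf y)$ is minimal, so a further move returns it to its starting position. The images of $y^+$ and $y^\sharp$ remain equal throughout. The composite is the required move (7). ∎

**Theorem 8** ($\mathsf{ACA}_0^+$). Let $x\in X$ and $h:\mathbb N\to\mathbb N$. There are points $y_m\in X$ and words $t_1<t_2<\cdots$, with $t_n\in V_n$, having the following property. If
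$$s=u_1t_{n_1}+\dots+u_rt_{n_r},\qquad n_1<\dots<n_r,\qquad u_i\in\bigcup_jR(n_i,j),$$
and $s$ has rank $m\le n_1$, then $s\cdot x=_{h(n_1)}y_m$.

*Proof.* Take $y$ from Proposition 7. We first show that for $N\ge n\ge1$ there is $t\in V_n$, supported in $[N,\infty)$, with
$$(ut)\cdot y_l=_Ny_{\max(l,m)}\qquad(l\le n,\ u\in R(n,m)).\tag{8}$$

Apply (F) to (7). For $1\le j\le n$ and any $M$, we get $p_j\in V_j$, supported in $[M,\infty)$, such that for all $u\in R(j,m)$,
$$\begin{aligned}(up_j)\cdot y_l&=_My_l&&\text{if }m\le l\le n,\\ (up_j)\cdot y_{m-1}&=_My_m&&\text{if $u$ is fresh.}\end{aligned}\tag{9}$$
The first line comes from $\mathbf y^\sharp$ when $u$ is fresh and from $\mathbf y$ otherwise. The second comes from $y^+$.

Choose $p_n<p_{n-1}<\dots<p_1$ in that order, each with $M\ge N$ beyond the previous supports. Put $t=p_n+\dots+p_1$. For $u\in R(n,m)$, let
$$l_j=\max(l,u(0),\dots,u(j)).$$
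Apply (9) to the restriction of $u$ to $\{0,\dots,j\}$. It shows that $up_j$ takes $y_{l_{j-1}}$ to $y_{l_j}$, to the precision chosen for $p_j$. Since $l_0=l$ and $l_n=\max(l,m)$, fact (1) gives (8).

Now successively choose $t_n$ satisfying (8) with $N=N_n$. Take $N_n$ increasing, at least $\max(n,h(n))$, and beyond all earlier supports. Let $s$ be as in the statement, and recall that $x=y_0$. Downward induction on $i$, using (1) and (8), gives
$$(u_it_{n_i}+\dots+u_rt_{n_r})\cdot x=_{N_{n_i}}y_l,$$
where $l$ is the rank of this partial sum. Equation (8) applies at every step because $l\le m\le n_1$. The case $i=1$ proves the theorem. ∎

## 6. The upper bounds

Given finite colourings $c_m$ of $V_m$, extend them arbitrarily to $F$. Let $x(s)$ list binary codes for $c_0(s),c_1(s),\dots$, and let $h(n)$ cover the bits of $c_0,\dots,c_n$. Evaluating the conclusion of Theorem 8 at the zero word gives:

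> **(∗)** Each $c_m$ is constant on the sums $u_1t_{n_1}+\dots+u_rt_{n_r}$ of rank $m$ with $m\le n_1<\dots<n_r$.

**Gowers' theorem.** We have $V_n\subseteq\mathrm{FIN}_n$, and $T^j$ acts on $V_n$ as an element of $R(n,\max(n-j,0))$. Hence (∗) gives $\mathsf G_\omega$. For $\mathsf G$, use the sequence $(T^{n-k}t_n)_{n\ge k}$.

**Carlson's multi-variable theorem.** Identify $L$ with $\{1,\dots,\ell\}$. Define $\varphi:V_{\ell+m}\to W(L,m)$ by deleting blanks and replacing $\ell+i$ with $v_i$.

A word $u\in W(L,j)$ of length $n$ determines a map $\hat u\in R(\ell+n,\ell+j)$ that fixes $0,\dots,\ell$ and satisfies $\varphi(\hat ut)=\varphi(t)(u)$. Apply (∗) to the colourings $c_m\circ\varphi$ of $V_{\ell+m}$. The words $w_n=\varphi(t_{\ell+n})$ witness $\mathsf{CT}_\omega(L)$. The argument is uniform in $L$.

**Located variable words.** A located variable word over $L$ is an element of $\mathrm{FIN}_{\ell+1}$, with $\ell+1$ as the variable. For a block sequence $B=(b_0<b_1<\cdots)$ of such words, let $[B]$ consist of the sums of distinct blocks in which some, but not all, blocks may have their variable replaced by a letter. Carlson's theorem for located variable words says that every finite colouring is constant on some $[B]$.

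Each letter substitution belongs to $R(\ell+1,\ell)$. So (∗) proves this theorem with $B=(\varepsilon_{\ell+1}t_n)_{n\ge\ell+1}$.

Letting $x$ code countably many finite colourings and taking $h(n)=n$ gives an iterated form: each colouring is constant on $[B']$ for some tail $B'$ of $B$.

**Ordered variable words.** A word is *ordered* if all occurrences of each variable precede those of the next. Let $W$ be an infinite ordered word in variables $v_1,v_2,\dots$. Define $W[u]$ by substituting the letters of $u$ for $v_1,\dots,v_{|u|}$ and cutting before the first $v_{|u|+1}$. The statement $\mathsf{OVW}^d$ says that, for every finite colouring $c$ of the ordered $d$-variable words, there is $W$ such that $c(W[u])$ is constant as $u$ ranges over those words.

First, for each fixed $d$, any finite colouring of the tuples $s_1<\dots<s_d$ of located variable words is constant on the tuples from some $[B]$. We prove this by external induction on $d$. Given a colouring $\chi$ of $(d+1)$-tuples, apply the iterated form to the colourings $\chi(s_1,\dots,s_d,\cdot)$. Thin the resulting block sequence so that $\chi$ no longer depends on its last argument. Then apply the induction hypothesis inside $[B]$, which is canonically isomorphic to the whole space.

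Now colour $s_1<\dots<s_{d+1}$ as follows. Delete blanks, name the variable of $s_i$ by $v_i$, concatenate, cut before the first $v_{d+1}$, and apply $c$. Take a homogeneous $B$. Form $W$ by concatenating its blocks, with blanks deleted and a new variable for each block.

An ordered $d$-variable word $u$ splits into $d$ consecutive pieces, each containing exactly one of the variables. These pieces determine $s_1<\dots<s_d$ in $[B]$. With the next block as $s_{d+1}$, the procedure above produces $W[u]$. Hence $c(W[u])$ is constant.

This proves Theorem B and the implications from statement 1 of Theorem A.

## 7. The reversals

We use iterated approximations to the jump, as in [9], with one bit of the $\omega$-jump coded at each rank. Work in $\mathsf{RCA}_0$ and fix a set $A$.

Let $B'_d$ be the set of $e<d$ such that $\Phi_e^B(e)$ halts in fewer than $d$ steps, with all oracle queries below $d$. Define, uniformly computably in $A$,
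$$A[\,]=A,\qquad A[d_1,\dots,d_k]=(A[d_2,\dots,d_k])'_{d_1}.$$
Put $\mu(k,e)=2^{k+1}(2e+1)$. This function is injective, and $\mu(k,e)\ge2k+2$.

For a word in $W(L,m)$, let $p_j$ be the first position of $v_j$. For an element of $\mathrm{FIN}_m$, let $p_j$ be the first position with value at least $j$. In either case, if $m=\mu(k,e)$, assign colour $1$ exactly when
$$e\in A[p_3-p_2,\ p_5-p_4,\ \dots,\ p_{2k+1}-p_{2k}].$$
Assign colour $0$ in all other cases.

Take a solution to $\mathsf{CT}_\omega(L)$ or $\mathsf G_\omega$. Let $H_k$ be the set of $e$ for which the homogeneous colour at rank $\mu(k,e)$ is $1$. The sequence $(H_k)$ is computable from $A$ and the solution, so it exists.

*Claim.* There is a function $d(n,n')$, defined for $n<n'$ and tending to infinity with $n'$ for each fixed $n$, such that
$$e\in H_k\iff e\in A[d(n_1,n_2),\dots,d(n_{2k-1},n_{2k})]\tag{10}$$
whenever $\mu(k,e)\le n_1<\dots<n_{2k}$.

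Put $m=\mu(k,e)$, and choose $n_{2k+1}\ge m$ beyond the given indices.

For $\mathsf{CT}_\omega(L)$, let $o(n)$ be the first position of $v_n$ in $w_n$, counting from $1$. Thus $n\le o(n)\le|w_n|$. For $j\le2k$, take the word
$$u_j=v_1v_2\cdots v_j\,v_1\cdots v_1\,v_{j+1}$$
of length $n_j$. Take any $u_{2k+1}\in W(L,m)$ of length $n_{2k+1}$. In the product of the words $w_{n_j}(u_j)$, the variable $v_{j+1}$ first occurs at position $o(n_j)$ of the $j$th factor, for $j\le2k$. So (10) holds with
$$d(n,n')=|w_n|-o(n)+o(n').$$

For $\mathsf G_\omega$, let $o(n)$ be the first position at which $b_n$ takes the value $n$. The sum
$$\sum_{j=1}^{2k}T^{n_j-j-1}b_{n_j}+T^{n_{2k+1}-m}b_{n_{2k+1}}$$
has rank $m$ and satisfies $p_{j+1}=o(n_j)$ for $j\le2k$. So (10) holds with $d(n,n')=o(n')-o(n)$. This proves the claim.

Clearly $H_0=A$. Fix $k,e$, take $\mu(k+1,e)\le n_1<n_2$, and put $d=d(n_1,n_2)$. Choose the remaining indices $n_3<\dots<n_{2k+2}$ beyond $n_2$ and beyond every $\mu(k,e')$ with $e'<d$. By (10), the set
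$$A[d(n_3,n_4),\dots,d(n_{2k+1},n_{2k+2})]$$
agrees with $H_k$ below $d$. Applying (10) at $k+1$ therefore gives
$$e\in H_{k+1}\iff e\in(H_k)'_d.$$
Since $d$ can be made arbitrarily large, $H_{k+1}=H_k'$. This verification uses no induction on $k$.

Thus $\bigoplus_kH_k$ is the $\omega$-jump of $A$, and $\mathsf{ACA}_0^+$ holds. Taking $A=\emptyset$ gives the computable two-colour instances. This completes the proof of Theorem A. ∎
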